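\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\def\vep{\varepsilon}
\def\sm{\setminus}
\def\II{\mathbb{I}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\cH{\check{H}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[The exact range of Whitehead's theorem]
{The exact range of Whitehead's theorem for finite-dimensional Peano continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every weak homotopy equivalence between locally $k$-connected
continua of dimension at most $d$ is a homotopy equivalence if and only if
$d\le k+1$. The positive half extends Eda's theorem on one-dimensional Peano
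continua to all dimensions. The negative half is an explicit self-map of a
cell-like continuum in $\RR^{k+3}$. In particular, Whitehead's theorem fails
for a simply connected cell-like 2-dimensional Peano continuum in $\RR^3$, and
neither of these two dimensions can be lowered.
\end{abstract}

\maketitle

\section{Introduction}

By Whitehead's theorem, a weak homotopy equivalence between ANRs is a homotopy
equivalence. The same is true for one-dimensional Peano continua, by Eda
\cite{Eda}, and for planar Peano continua, by Kent \cite{Kent}. It is false
for Peano continua of infinite dimension \cite{KR}. Whether it is true for all
finite-dimensional Peano continua is Problem 1.1 of Brazas and Mitra
\cite{BrM}.

The search for a counterexample began in dimension two. Eda, Karimov and
Repov\v s constructed two noncontractible simply connected cell-like
2-dimensional Peano continua, the snake cone \cite{EKR1} and the alternating
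cone \cite{EKR3} over the circle. Both turned out to have nontrivial $\pi_2$
\cite{EKR2,EKR3}. The recent preprint \cite{Three} gives a noncontractible
Peano continuum of dimension three whose homotopy groups are trivial. This
does not decide whether Whitehead's theorem holds in dimension two, or how
much local connectivity it requires in higher dimensions.

In this paper we answer both questions. The space $X_m$ in the first theorem
is described in Section 2. It is the alternating cone over $S^m$, with the arc
that connects its spheres shrunk to a point.

\begin{thm}\label{thm:main1}
For every $m\ge 1$ there are a simply connected cell-like $LC^{m-1}$ continuum
$X_m\subset\RR^{m+2}$ of dimension $m+1$ and a weak homotopy equivalence
$f:X_m\to X_m$ which is not a homotopy equivalence.
\end{thm}

\begin{thm}\label{thm:main2}
Let $n\ge 2$, and let $X$ and $Y$ be $LC^{n-1}$ continua of dimension at most
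$n$. Then every weak homotopy equivalence $f:X\to Y$ is a homotopy
equivalence.
\end{thm}

For $n=1$ the statement of Theorem~\ref{thm:main2} is Eda's theorem. Taking
$m=n=k+1$, we therefore obtain a complete answer in terms of dimension and
local connectivity.

\begin{cor}\label{cor:main1}
Let $k\ge 0$ and $d\ge 1$. Whitehead's theorem holds for maps between $LC^k$
continua of dimension at most $d$ if and only if $d\le k+1$.
\end{cor}

The classical case of ANRs is $d\le k$. The case $m=1$ of
Theorem~\ref{thm:main1} deserves its own statement. By the theorems of Eda and
Kent, it is optimal both in the dimension of the continuum and in that of the
ambient space.

\begin{cor}\label{cor:main2}
Whitehead's theorem fails for self-maps of a simply connected cell-like
2-dimensional Peano continuum in $\RR^3$.
\end{cor}

In $X_m$, small spheres can slide along an arc. Homology counts their passages
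along this arc, whereas homotopy also remembers the order of the passages. We
record the order by a noncommutative analogue of the circle-valued map of
\cite[Lemma 4.4]{EKR1}.

In the setting of Theorem~\ref{thm:main2}, small spheres have the top
dimension and cannot slide. We invert $f$ first on the set where they
accumulate and then on its complement, as is done in dimension one
\cite{Eda}. The first step uses infinite sums of Whitehead products. These go
back to Barratt and Milnor \cite{BM} and were studied further in \cite{Br}.
Brazas and Mitra \cite[Section 4]{BrM} suggested that such sums should prevent
a weak equivalence from identifying two wild points. What makes them effective
here is a finite rank property of Hopf invariants (Lemma~\ref{lmm:rank}).

Standard facts from algebraic topology and from the theory of retracts are
taken from \cite{Sp} and \cite{Hu}.

\section{Preliminaries}

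A continuum is a compact connected metric space. A space is $LC^k$ if every
neighborhood $U$ of a point contains a neighborhood $V$ of that point such
that all maps $S^j\to V$ with $j\le k$ are null-homotopic in $U$. The Peano
continua are the $LC^0$ continua. We write $\II=[0,1]$, $B(z,\vep)$ for an
open ball, and $C(A,Z)$ for the space of maps $A\to Z$ with the compact-open
topology. Singular homology and cohomology are denoted by $H_*$ and $H^*$, and
\v Cech cohomology by $\cH^*$. All coefficients are integral.

For $m\ge1$ and a nonzero integer $k$, let $\Sigma_k\subset\RR^{m+1}$ be the
$m$-sphere with center $(1/k,0,\dots,0)$ and radius $1/|k|$. Put
\[
E_+=\bigcup_{k>0}\Sigma_k,\qquad E_-=\bigcup_{k<0}\Sigma_k,\qquad
E=E_+\cup E_-.
\]
Each of these is an $m$-dimensional Hawaiian earring, based at the origin
$\theta$. It is $LC^{m-1}$, and for $m\ge 2$ the retractions onto the spheres
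give an isomorphism $\pi_m(E)\cong\prod_k\ZZ$ \cite{EK}. Let $p_\pm:E\to E_\pm$
be the retraction that sends $E_\mp$ to $\theta$.

Define $q:E\times\II\to\RR^{m+2}$ by
\[
q(x,t)=\left\{
\begin{array}{ll}
((1-t)x,\ t)\quad &\mbox{if } x\in E_+,\\
(tx,\ t) &\mbox{if } x\in E_-,
\end{array}\right.
\]
and let $X_m$ be the image of $q$. It consists of two cones which point in
opposite directions and share the arc $\{\theta\}\times\II$. Equivalently, it
is the double mapping cylinder of $p_+$ and $p_-$. The last coordinate is
called the {\it height}. The points of height $0$ and $1$ form the two
{\it ends}, which are copies of $E_+$ and $E_-$. The map $q$ identifies
$E\times(0,1)$ with the complement of the ends, which we call the
{\it collar}.

The continuum $X_m$ has dimension $m+1$. It is $LC^{m-1}$, because the collar
is, and because each point of an end has a basis of neighborhoods which
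deformation retract onto a basis of its neighborhoods in that end. The spheres
with $|k|\le j$ span a contractible polyhedron in $X_m$. Since $X_m$ is the
inverse limit of these polyhedra under the natural retractions, it is
cell-like. Finally, as in \cite{EKR3}, van Kampen's theorem shows that
$\pi_1(X_m)$ is the pushout of
$\pi_1(E_+)\leftarrow\pi_1(E)\to\pi_1(E_-)$. This group is trivial, since
every loop in $E_\pm$ is a loop in $E$ which is killed by $p_\mp$.

In Section 4 we need the following known facts. In (P1)--(P3), for which see
\cite[Chapters IV and V]{Hu}, $Z$ is a locally compact separable metric
$LC^{n-1}$ space with $\dim Z\le n$.

\begin{itemize}
\item[(P1)] If $Z$ is compact, then for each $\vep>0$ there is $\delta>0$ such
that any two $\delta$-close maps of a polyhedron of dimension less than $n$
into $Z$ are joined by a homotopy with tracks of diameter less than $\vep$.

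\item[(P2)] For each open cover $\mathcal U$ of $Z$ there are a locally finite
polyhedron $N$ with $\dim N\le n$, a map $\kappa:Z\to N$ and a proper map
$\rho:N\to Z$, such that for every closed simplex $e$ the set
$\kappa^{-1}(e)\cup\rho(e)$ lies in a member of $\mathcal U$. We call
$(N,\kappa,\rho)$ a {\it nerve} of $Z$, and call it {\it fine} when
$\mathcal U$ is fine. If $\varphi$ is a map of $Z$ to an ANR, then
$\varphi\rho\kappa\simeq\varphi$ for all sufficiently fine nerves, by a
homotopy limited by any prescribed open cover of the ANR.

\item[(P3)] If $Z$ is $LC^n$, then $Z$ is an ANR.

\item[(P4)] Let $Z$ be a locally path connected compact metric space. Suppose
that for every open $U\subset Z$ and $0<j\le n$, every class in $H^j(U)$
vanishes on some neighborhood of each point of $U$. Then the natural map
$\cH^n(Z)\to H^n(Z)$ is an isomorphism \cite[Sections 6.8 and 6.9]{Sp}.

\item[(P5)] A homomorphism $\prod_k\ZZ\to\ZZ$ on a countable product vanishes
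on all but finitely many of the factors \cite{Specker}.
\end{itemize}

\section{Proof of Theorem 1.1}

Write $X=X_m$. A self-map of $X$ which fixes both ends pointwise is the same
thing as a path in $C(E,X)$ from $q(-,0)$ to $q(-,1)$. For a map $a:E\to E$,
let $\gamma_a$ be the path
\[
\gamma_a(t)=q(a(-),t),\qquad t\in\II .
\]
Let $o:E\to E$ be the constant map to $\theta$, and let $r:E\to E$ be the
reflection in the last coordinate of $\RR^{m+1}$. The map $r$ has degree $-1$
on every $\Sigma_k$ and commutes with $p_\pm$. Let $*\in C(E,X)$ be the
constant map to $(\theta,1)$. The definition of $q$ gives
\[
\gamma_{p_+}(0)=\gamma_{\id}(0),\quad \gamma_{p_-}(1)=\gamma_{\id}(1),\quad
\gamma_{p_-}(0)=\gamma_o(0),\quad \gamma_{p_+}(1)=\gamma_o(1)=*.
\]
Hence, reading products of paths from left to right,
\[
\omega_+=\gamma_{p_+}^{-1}\,\gamma_{\id}\,\gamma_{p_-}^{-1}\,\gamma_o
\qquad\mbox{and}\qquad
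\omega_-=\gamma_{rp_+}^{-1}\,\gamma_{r}\,\gamma_{rp_-}^{-1}\,\gamma_o
\]
are loops at $*$. We define $f:X\to X$ to be the map given by the path
\begin{equation}\label{eq:f}
\gamma_{p_+}\ (\omega_-\,\omega_+\,\omega_-^{-1})\ \gamma_o^{-1}\,\gamma_{p_-}.
\end{equation}
Thus there is a subdivision $0=t_0<\dots<t_{15}=1$ such that
\begin{equation}\label{eq:pieces}
f(q(x,t))=q(a_i(x),\ell_i(t))\qquad\mbox{for } t_{i-1}\le t\le t_i.
\end{equation}
Here $a_i\in\{\id,r,p_\pm,rp_\pm,o\}$, and $\ell_i$ is an affine bijection of
$[t_{i-1},t_i]$ onto $\II$. Put $\sigma_i=1$ if $\ell_i$ is increasing, and
$\sigma_i=-1$ otherwise.

\begin{lmm}\label{lmm:weak}
The map $f$ is a weak homotopy equivalence.
\end{lmm}

\begin{proof}
Let $D$ be the union of the two ends. By excision, $q$ induces an isomorphism
\[
H_j(E)\cong H_{j+1}(E\times\II,E\times\partial\II)\to H_{j+1}(X,D).
\]
For a cycle $z$ in $E$, subdivide $z\times\II$ into the chains
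$z\times[t_{i-1},t_i]$. By \eqref{eq:pieces}, the map $f_*$ on $H_{j+1}(X,D)$
corresponds to the endomorphism $\sum_i\sigma_i(a_i)_*$ of $H_j(E)$. The terms
coming from $\omega_-$ and $\omega_-^{-1}$ cancel. The remaining terms add up
to
\[
(p_+)_*+\big(-(p_+)_*+\id-(p_-)_*+o_*\big)-o_*+(p_-)_*=\id .
\]
Since $f$ is also the identity on $D$, the five lemma shows that $f$ induces
isomorphisms on $H_*(X)$. As $X$ is simply connected, $f$ induces isomorphisms
on all homotopy groups \cite[Theorem 7.5.9]{Sp}.
\end{proof}

For $g\in C(E,X)$, let $\tau(g)$ be the height of $g(\theta)$. If
$0<\tau(g)<1$, then $g$ maps $\Sigma_k$ into the collar for all large $|k|$.
For such $k$, let $d_k(g)$ be the degree of the composition
\[
\Sigma_k\xrightarrow{\ g\ }E\times(0,1)\longrightarrow E\longrightarrow\Sigma_k,
\]
where the last two maps are the projection and the retraction.

\begin{dfn}
A map $g\in C(E,X)$ is {\rm positive} if $0<\tau(g)<1$ and $d_k(g)=1$ for all
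large $|k|$. It is {\rm negative} if $0<\tau(g)<1$ and $d_k(g)=-1$ for all
large $|k|$. In every other case it is {\rm neutral}.
\end{dfn}

Let $R=C_+\vee C_-$ be the wedge of two copies of $\II/\partial\II$, so that
$\pi_1(R)$ is free on the corresponding generators $x_+,x_-$. Define a
function $\Phi:C(E,X)\to R$ as follows. If $g$ is positive or negative, then
$\Phi(g)$ is the point $\tau(g)$ of $C_+$ or of $C_-$, respectively. If $g$ is
neutral, then $\Phi(g)$ is the wedge point. We do not claim that $\Phi$ is
continuous.

\begin{lmm}\label{lmm:Phi}
If $K$ is a compact polyhedron and $G:K\to C(E,X)$ is continuous, then $\Phi G$
is continuous. The resulting homomorphism
$\Phi_\#:\pi_1(C(E,X),*)\to\pi_1(R)$ is surjective.
\end{lmm}

\begin{proof}
The function $\tau G$ is continuous. This gives the continuity of $\Phi G$ at
the points where $\tau G$ equals $0$ or $1$. Any other point of $K$ has a path
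connected neighborhood $K'$ such that all maps in $G(K')$ send one fixed
neighborhood of $\theta$ into the collar. This neighborhood contains
$\Sigma_k$ for all large $|k|$, and for these $k$ the degrees $d_k$ are
constant on $G(K')$. So the maps in $G(K')$ are all positive, all negative or
all neutral, and $\Phi G$ is continuous on $K'$.

The cases $K=\II$ and $K=\II^2$ show that $\Phi_\#$ is a well-defined
homomorphism. For $0<t<1$, the map $\gamma_{\id}(t)$ is positive and
$\gamma_r(t)$ is negative. All other maps which occur in $\omega_\pm$ are
neutral. Hence $\Phi_\#[\omega_\pm]=x_\pm$.
\end{proof}

Composition with $f$ is a self-map of $C(E,X)$ which fixes $*$. Let $f_\#$ be
the endomorphism that it induces on $\pi_1(C(E,X),*)$.

\begin{lmm}\label{lmm:subst}
We have $\Phi_\#f_\#=\varphi_\#\Phi_\#$, where $\varphi_\#$ is the
endomorphism of $\pi_1(R)$ given by
\[
\varphi_\#(x_+)=x_-x_+x_-^{-1},\qquad \varphi_\#(x_-)=x_+x_-x_+^{-1}.
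\]
\end{lmm}

\begin{proof}
Let $g\in C(E,X)$. If $\tau(g)$ is one of the $t_i$, then $\tau(fg)\in\{0,1\}$
and $fg$ is neutral. Suppose that $t_{i-1}<\tau(g)<t_i$. The map $a_i$ sends
each $\Sigma_k$ into itself. By \eqref{eq:pieces},
\[
\tau(fg)=\ell_i(\tau(g)),\qquad
d_k(fg)=\deg(a_i|_{\Sigma_k})\,d_k(g)\quad\mbox{for large } |k|.
\]
If $a_i=\id$, then $fg$ has the same type as $g$. If $a_i=r$, then the
positive and negative types are interchanged and the neutral type is
preserved. Every other $a_i$ has degree zero on infinitely many spheres, and
then $fg$ is neutral.

It follows that $\Phi(fg)=\varphi(\Phi(g))$, where $\varphi:R\to R$ is the
following map. It sends $[t_{i-1},t_i]\subset C_\pm$ by $\ell_i$ around
$C_\pm$ if $a_i=\id$, around $C_\mp$ if $a_i=r$, and to the wedge point
otherwise. The only factors of \eqref{eq:f} with $a_i\in\{\id,r\}$ are
$\gamma_r,\gamma_{\id},\gamma_r^{-1}$, in this order. This gives the stated
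formulas.
\end{proof}

{\it Proof of\/} Theorem~\ref{thm:main1}.
The properties of $X$ were verified in Section 2, and $f$ is a weak homotopy
equivalence by Lemma~\ref{lmm:weak}. If $f$ were a homotopy equivalence, then
composition with $f$ would be a homotopy equivalence of $C(E,X)$, and $f_\#$
would be surjective. By Lemmas~\ref{lmm:Phi} and \ref{lmm:subst},
$\varphi_\#$ would be surjective too. Map $\pi_1(R)$ onto the symmetric group
$S_3$ by $x_+\mapsto(12)$ and $x_-\mapsto(23)$. Both $\varphi_\#(x_+)$ and
$\varphi_\#(x_-)$ go to $(13)$, which does not generate $S_3$. This is a
contradiction.
\qed

\section{Proof of Theorem 1.2}

Throughout this section $n\ge2$, the earring $E$ has dimension $n$, and $Z$ is
an $LC^{n-1}$ continuum with $\dim Z\le n$. A {\it sphere} in $Z$ is a map
$S^n\to Z$, and its diameter is that of its image. Spheres which converge to a
point $z$ can be joined to $z$ by paths of diameter tending to zero. We may
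thus assume that they are based at $z$, and then they define a map of the
earring into $Z$.

We begin with a standard local form of the Hurewicz theorem.

\begin{lmm}\label{lmm:hurewicz}
Every neighborhood $U$ of a point of $Z$ contains a neighborhood $V$ of this
point such that:
\begin{itemize}
\item[(1)] every $n$-cycle in $V$ is homologous in $U$ to a sphere;
\item[(2)] every sphere which is null-homologous in $V$ is null-homotopic in
$U$; and
\item[(3)] a class in $H^j(U)$ restricts to zero on $V$ if $0<j<n$, or if
$j=n$ and it vanishes on all spheres in $U$.
\end{itemize}
\end{lmm}

\begin{proof}
Choose neighborhoods $V=V_0\subset\dots\subset V_n=U$ such that all maps
$S^j\to V_j$ are null-homotopic in $V_{j+1}$. Let $P\to V$ be a weak homotopy
equivalence from a CW complex, and let $P'$ be the union of $P$ with the cone
over its $(n-1)$-skeleton. By induction on skeleta, $P\to V$ extends to a map
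$P'\to U$. Since $P'$ is $(n-1)$-connected, the assertions follow from the
Hurewicz and universal coefficient theorems for $P'$.
\end{proof}

\begin{lmm}\label{lmm:cech}
The natural map $\cH^n(Z)\to H^n(Z)$ is an isomorphism.
\end{lmm}

\begin{proof}
Let $U$ be open, $z\in U$ and $\xi\in H^n(U)$. By (P4) and
Lemma~\ref{lmm:hurewicz}(3), it suffices to show that $\xi$ vanishes on all
spheres in some neighborhood of $z$. If not, there is a map $E\to U$ such that
$\xi$ is nonzero on the image of each $\Sigma_k$. The resulting homomorphism
$\prod_k\ZZ\cong\pi_n(E)\to\ZZ$ contradicts (P5).
\end{proof}

\begin{dfn}
A class $u\in\cH^n(Z)$ is {\rm carried} by a closed set $A$ if it restricts to
zero on $Z\sm A$. A class $c\in H_n(Z)$ is {\rm visible in} $A$ if $u(c)\ne0$
for some $u$ carried by $A$, and it is {\rm visible} if it is visible in $Z$.
We denote by $W(Z)$ the closed set of all points each of whose neighborhoods
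contains a sphere with visible homology class.
\end{dfn}

Let $(N,\kappa,\rho)$ be a nerve. As $N$ has no $(n+1)$-simplices, we may
regard $\kappa_*c$ as a simplicial cycle. Its coefficient at an $n$-simplex
$e$ is the value on $c$ of a class carried by $\kappa^{-1}(e)$. Hence:
\begin{equation}\label{eq:coef}
\mbox{if $e$ occurs in $\kappa_*c$, then $c$ is visible in $\kappa^{-1}(e)$.}
\end{equation}
In particular, $\kappa_*c=0$ if $c$ is not visible. If $c$ is visible, then
$\kappa_*c\ne0$ for all sufficiently fine nerves, by (P2) applied to a map
$Z\to S^n$ representing a class $u$ with $u(c)\neq 0$. So {\it a visible class
is visible in closed sets of arbitrarily small diameter}.

A {\it filling with $\eta$-holes} of a sphere is an extension of it over the
$(n+1)$-ball minus the interiors of finitely many disjoint interior balls,
such that the boundary of each removed ball has image of diameter less than
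$\eta$.

\begin{lmm}\label{lmm:holes}
Every neighborhood $U$ of a point of $Z$ contains a neighborhood $V$ of this
point with the following property. For every $\eta>0$ there is a nerve
$(N,\kappa,\rho)$ such that each sphere $t$ in $V$ with $\kappa_*[t]=0$ has a
filling with $\eta$-holes in $U$.
\end{lmm}

\begin{proof}
Take an open $V'\subset U$ from Lemma~\ref{lmm:hurewicz}, and take $V$ with
$\overline V\subset V'$. Let $N_0$ be the union of the closed simplices which
meet $\kappa(V)$. If the nerve is fine, then $\rho(N_0)\subset V'$. The map
$H_n(N_0)\to H_n(N)$ is injective because $\dim N\le n$. So $\rho\kappa t$ is
null-homologous in $V'$, and hence null-homotopic in $U$.

Triangulate $S^n$ so that the images of all simplices under $t$ and
$\rho\kappa t$ have diameter less than $\eta/6$. By (P1), if the nerve is fine
enough, independently of $t$, then these two maps are homotopic on the
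$(n-1)$-skeleton by a homotopy in $V'$ with tracks of diameter less than
$\eta/6$. This homotopy and the null-homotopy of $\rho\kappa t$ give the
filling. It has one hole inside each prism $e\times\II$, where $e$ is an
$n$-simplex of $S^n$.
\end{proof}

\begin{lmm}\label{lmm:anr}
The open set $Z\sm W(Z)$ is $LC^n$, and hence is an ANR.
\end{lmm}

\begin{proof}
Let $z\notin W(Z)$, and let $K$ be a compact neighborhood of $z$ containing no
visible sphere. Take $\vep>0$ with $B(z,3\vep)\subset K$. By
Lemma~\ref{lmm:holes} and a Lebesgue number argument, there are positive
numbers $\delta_j\le2^{-j}\vep$ such that every sphere in $K$ of diameter less
than $\delta_j$ has fillings of diameter less than $2^{-j}\vep$ with
arbitrarily small holes.

Given a sphere in $B(z,\vep)$ of diameter less than $\delta_1$, fill it with
$\delta_2$-holes. Fill each of these with $\delta_3$-holes, and so on.
Everything stays in $B(z,2\vep)$. At stage $j$, extend the filling over each
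hole by a constant chosen among its boundary values. The resulting functions
on the ball converge uniformly, and the $j$-th of them has oscillation at most
$\delta_{j+1}$ at every point. The limit is therefore a continuous
null-homotopy in $B(z,3\vep)$. The last assertion is (P3).
\end{proof}

Let $S=S^{2n-1}$. A map $\zeta:S\to Z$ determines a bilinear form $h_\zeta$ on
$\cH^n(Z)$, the Hopf invariant or functional cup product \cite{St}. To define
it, represent $u$ and $v$ by Alexander--Spanier cocycles $\alpha$ and $\beta$.
Choose cochains $\gamma$ and $\xi$ with $\alpha\cup\beta=\delta\gamma$ and
$\zeta^*\alpha=\delta\xi$, and put
\[
h_\zeta(u,v)=\langle\zeta^*\gamma-\xi\cup\zeta^*\beta,\,[S]\rangle .
\]
This is defined and has no indeterminacy, since
$\cH^{2n-1}(Z)=\cH^{2n}(Z)=0$ and $H^{n-1}(S)=H^n(S)=0$. Up to sign, it is the
cup product in the mapping cone of $\zeta$. It depends only on the homotopy
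class of $\zeta$. For a map $g$ into another such continuum we have
$h_{g\zeta}(u,v)=h_\zeta(g^*u,g^*v)$.

Let $\zeta_0:S\to E$ be the infinite concatenation of the Whitehead products
$[\Sigma_i,\Sigma_{-i}]$, $i\ge1$. Any two \v Cech classes on $E$ are pulled
back from a finite wedge of its spheres, where $\zeta_0$ becomes a finite sum
of Whitehead products. Hence
\begin{equation}\label{eq:hopf}
h_{\zeta_0}(u,v)=\pm\sum_{i\ge1}
\big(u[\Sigma_i]\,v[\Sigma_{-i}]+(-1)^n\,u[\Sigma_{-i}]\,v[\Sigma_i]\big).
\end{equation}

\begin{lmm}\label{lmm:rank}
Let $\zeta:S\to Z$ be a map, and let $A$ and $B$ be disjoint closed subsets of
$Z$. Then the matrices $(h_\zeta(u_j,v_k))$, where the $u_j$ are carried by
$A$ and the $v_k$ are carried by $B$, have bounded rank.
\end{lmm}

\begin{proof}
Choose a compact polyhedral neighborhood $P$ of $\zeta^{-1}(B)$ in $S$ which
misses $\zeta^{-1}(A)$. Let $b<\infty$ be the rank of $H^n(S,P)$. Represent
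$u_1,\dots,u_{b+1}$ by cocycles vanishing on $Z\sm A$. Their pullbacks are
cocycles of the pair $(S,P)$. So some nontrivial integral combination $\alpha$
of these cocycles satisfies $\zeta^*\alpha=\delta\xi$, where $\xi$ vanishes on
$P$.

Represent any class $v$ carried by $B$ by a cocycle $\beta$ vanishing on
$Z\sm B$. Then $\alpha\cup\beta$ is locally zero, and we may take $\gamma=0$.
The cochain $\xi\cup\zeta^*\beta$ is also locally zero, since $\xi$ vanishes
on the interior of $P$ and $\zeta^*\beta$ vanishes off $\zeta^{-1}(B)$. Thus
$h_\zeta([\alpha],v)=0$. Consequently any $b+1$ rows of such a matrix are
linearly dependent.
\end{proof}

From now on, $f:X\to Y$ is as in Theorem~\ref{thm:main2} and $W=W(Y)$. The map
$f_*$ is an isomorphism on $H_n$. By Lemma~\ref{lmm:cech}, $f^*$ is an
isomorphism on $\cH^n$. For a sphere $a$ in $Y$, we put
\[
\hat a=f_*^{-1}[a]\in H_n(X).
\]

\begin{lmm}\label{lmm:crucial}
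Let $(a_i)$ and $(b_i)$ be sequences of spheres converging to the same point
$y\in Y$. There are no disjoint closed sets $A,B\subset X$ such that every
$\hat a_i$ is visible in $A$ and every $\hat b_i$ is visible in $B$.
\end{lmm}

\begin{proof}
Suppose that $A$ and $B$ exist. Every $u\in\cH^n(X)$ is the pullback of a
\v Cech class on $Y$, and that class vanishes near $y$. Therefore
\begin{equation}\label{eq:tail}
u(\hat a_i)=u(\hat b_i)=0\qquad\mbox{for all large } i.
\end{equation}

We claim that, given $i_0$ and a finite set $F\subset H_n(X)$, some class
carried by $A$ vanishes on $F$ and is nonzero on some $\hat a_i$ with $i>i_0$.
By \eqref{eq:tail} there are indices $i_0<i_1<i_2<\cdots$ and classes $w_j$,
$j\ge1$, carried by $A$ such that $w_j(\hat a_{i_j})\ne0$ and
$w_j(\hat a_{i_k})=0$ for $k>j$. Some nontrivial integral combination of the
$w_j$ vanishes on $F$. If $w_k$ is the last class occurring in it, then it is
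nonzero on $\hat a_{i_k}$. This proves the claim. The same claim holds for $B$
and the $\hat b_i$.

Apply the two claims alternately. At each step, let $F$ consist of the
homology classes already selected. Take $i_0$ beyond the indices already used
and, by \eqref{eq:tail}, so large that the cohomology classes already selected
vanish on all later spheres. After renumbering the selected spheres, we have
classes $u_j$ carried by $A$ and $v_j$ carried by $B$ such that
\[
u_j(\hat a_j)\ne0,\qquad v_j(\hat b_j)\ne0,
\]
while all other values of the $u_j$ and $v_j$ on the $\hat a_i$ and $\hat b_i$
are zero.

Base the spheres at $y$, and let $g:E\to Y$ be the map which restricts to
$a_i$ on $\Sigma_i$ and to $b_i$ on $\Sigma_{-i}$. Since $f$ is surjective on
$\pi_{2n-1}$, there is $\zeta:S\to X$ with $f\zeta\simeq g\zeta_0$. By
naturality and \eqref{eq:hopf}, the infinite matrix $(h_\zeta(u_j,v_k))$ is
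diagonal, with nonzero entries $\pm u_j(\hat a_j)v_j(\hat b_j)$. This
contradicts Lemma~\ref{lmm:rank}.
\end{proof}

\begin{lmm}\label{lmm:section}
There is a continuous map $s:W\to X$ such that $fs=\id_W$ and the following
holds. For each $y\in W$ and each open neighborhood $U$ of $s(y)$, there is an
open neighborhood $V$ of $y$ such that $\hat b$ is not visible in $X\sm U$ for
any sphere $b$ in $V$.
\end{lmm}

\begin{proof}
For $y\in W$, choose visible spheres $a_i$ converging to $y$. The classes
$\hat a_i$ are visible, so they are visible in closed sets $A_i$ with
$\diam A_i\to0$. After passing to a subsequence, the $A_i$ converge to a
point. We call this point $s(y)$.

Let $U$ be given, and let $A\subset U$ be a closed neighborhood of $s(y)$.
Almost all $\hat a_i$ are visible in $A$. If no $V$ had the required property,
there would be spheres $b_i$ converging to $y$ with every $\hat b_i$ visible
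in $X\sm U$. This contradicts Lemma~\ref{lmm:crucial}, so $V$ exists.

Let $y'\in V\cap W$. Almost all of the spheres used to define $s(y')$ lie in
$V$, so the corresponding closed sets meet $U$. Hence $s(y')\in\overline U$,
which proves that $s$ is continuous.

Finally, $[a_i]$ is visible in a closed set $D_i\subset Y$ of diameter less
than $1/i$. This set meets the image of $a_i$, so the $D_i$ converge to $y$.
The class $\hat a_i$ is visible in $f^{-1}(D_i)$. By the property just proved,
every neighborhood of $s(y)$ meets $f^{-1}(D_i)$ for all large $i$. Thus
$f(s(y))=y$.
\end{proof}

The next two lemmas lift small spheres, first approximately and then exactly.

\begin{lmm}\label{lmm:approx}
For every $\vep>0$ there is $\delta>0$ with the following property. Let
$y\in W$, let $a:(\II^n,\partial\II^n)\to(B(y,\delta),y)$ be a map, and let
$\eta>0$. Then there are finitely many disjoint cubes $Q_j$ in the interior of
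$\II^n$, points $y_j\in W$, and maps
\[
c:(\II^n,\partial\II^n)\to(B(s(y),\vep),s(y)),\qquad
a':(\II^n,\partial\II^n)\to(B(y,\vep),y),
\]
such that:
\begin{itemize}
\item[(1)] $a'\simeq a$ in $B(y,\vep)$, relative to $\partial\II^n$;
\item[(2)] $a'=fc$ outside the interiors of the $Q_j$; and
\item[(3)] $c(Q_j)=\{s(y_j)\}$ and $a'(Q_j)\subset B(y_j,\eta)$.
\end{itemize}
\end{lmm}

\begin{proof}
Fix $y_0\in W$ and put $x_0=s(y_0)$. We find a neighborhood $V_1$ of $y_0$
such that the conclusion holds for all $a$ in $V_1$ based at points
$y\in V_1\cap W$, with the balls $B(x_0,\vep/2)$ and $B(y_0,\vep/2)$ as
targets. Since $W$ is compact, this suffices.

Choose open path connected neighborhoods $V_i$ of $y_0$ and $U_i$ of $x_0$ in
the following order.
\begin{itemize}
\item[(a)] $V_4\subset B(y_0,\vep/2)$, and all loops in $V_4$ are
null-homotopic in this ball.
\item[(b)] $U_3\subset B(x_0,\vep/2)$ and $f(U_3)\subset V_4$.
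\item[(c)] $\overline V_3\subset V_4$ and $s(W\cap\overline V_3)\subset U_3$.
\item[(d)] $V_2\subset V_3$ is given by Lemma~\ref{lmm:holes}.
\item[(e)] $U_2\subset U_3$ and $f(U_2)\subset V_2$.
\item[(f)] $U_1\subset U_2$ is given by Lemma~\ref{lmm:hurewicz}, and
$\overline U_0\subset U_1$.
\item[(g)] $V_1\subset V_2$ is given by Lemma~\ref{lmm:section} for $U_0$, and
$s(W\cap V_1)\subset U_2$.
\end{itemize}

Let $a$ and $\eta$ be given. Cover $\overline V_3$ by open subsets of $V_4$ of
two kinds. Each $w\in W\cap\overline V_3$ gets a path connected neighborhood
contained in $B(w,\eta)$. Each remaining point gets, by Lemma~\ref{lmm:anr}, a
neighborhood all of whose spheres are null-homotopic in $V_4$. Let $\eta'$ be
a Lebesgue number of this cover. Let $\lambda$ be the map of $Y$ to the nerve
which Lemma~\ref{lmm:holes} provides for $V_2\subset V_3$ and $\eta'$.

Take a nerve $(N,\kappa,\rho)$ of $X$ so fine that
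$\lambda f\rho\kappa\simeq\lambda f$, and that $\rho(e)\subset U_1$ whenever
$\kappa^{-1}(e)$ meets $U_0$. The class $\hat a$ is not visible in
$X\sm U_0$. By \eqref{eq:coef}, the class $\rho_*\kappa_*\hat a$ is therefore
represented by a cycle in $U_1$. By (f), it is represented by a sphere $c_0$
in $U_2$, which we may base at $s(y)$. Then
\[
\lambda_*f_*[c_0]=\lambda_*f_*\rho_*\kappa_*\hat a=\lambda_*f_*\hat a
=\lambda_*[a].
\]
So a sphere representing $[a]-[fc_0]\in\pi_n(V_2,y)$ has a filling with
$\eta'$-holes in $V_3$.

In $\pi_n(V_4,y)$, the element $[a]-[fc_0]$ is thus the sum of the boundaries
of the holes, each transported to $y$ along a path. Boundaries which lie in
sets of the second kind contribute zero. Each of the others may be replaced by
a sphere $t_j$ in $B(y_j,\eta)$ based at a point $y_j\in W\cap\overline V_3$
and transported along a path in $V_4$ from $y$ to $y_j$. Choose a path $\mu_j$
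in $U_3$ from $s(y)$ to $s(y_j)$. By (a) and (b), the transporting path is
homotopic to $f\mu_j$ in $B(y_0,\vep/2)$. Hence
\[
[a]=[fc_0]+\sum_j(f\mu_j)\cdot[t_j]\qquad\mbox{in }\pi_n(B(y_0,\vep/2),y).
\]
Let $a'$ be the standard representative of the right-hand side. It is $t_j$ on
a cube $Q_j$ and $f\mu_j$ on a shell around $Q_j$. Let $c$ be the map built in
the same way from $c_0$, the paths $\mu_j$, and the constant maps to the
points $s(y_j)$. These maps satisfy (1)--(3).
\end{proof}

\begin{lmm}\label{lmm:lift}
For every $\vep>0$ there is $\delta>0$ such that, for all $y\in W$, every
sphere in $B(y,\delta)$ based at $y$ is based homotopic in $B(y,2\vep)$ to
$fc$, for some sphere $c$ in $B(s(y),2\vep)$ based at $s(y)$.
\end{lmm}

\begin{proof}
Let $\delta_k\le\vep_k=2^{-k}\vep$ be given by Lemma~\ref{lmm:approx} for
$\vep_k$, and put $\delta=\delta_1$. Apply that lemma to the given sphere with
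$\eta=\delta_2$, obtaining maps $a_1$ and $c_1$. The restriction of $a_1$ to
each cube $Q_j$ is a sphere in $B(y_j,\delta_2)$ based at $y_j$. Apply the
lemma to these restrictions, with $\vep_2$ and $\eta=\delta_3$, and redefine
$a_1$ and $c_1$ on the $Q_j$ accordingly.

Continuing in this way, we obtain maps $a_k$ and $c_k$ on $\II^n$. The maps
$c_k$ and $c_{k+1}$ are $\vep_{k+1}$-close. The maps $a_k$ and $a_{k+1}$ are
joined by a homotopy relative to $\partial\II^n$ with tracks of diameter at
most $2\vep_{k+1}$. The maps $a_k$ and $fc_k$ are $\delta_{k+1}$-close. Hence
the $c_k$ converge uniformly to a map $c$, the $a_k$ converge uniformly to
$fc$, and the homotopies concatenate to the required one.
\end{proof}

{\it Proof of\/} Theorem~\ref{thm:main2}.
It is enough to find $G:Y\to X$ with $fG\simeq\id_Y$. Indeed, $G$ is then a
weak homotopy equivalence between continua of the same kind, so it has a right
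homotopy inverse $G'$ as well. Then $f\simeq fGG'\simeq G'$, and
$Gf\simeq\id_X$.

If $W$ is empty, then $Y$ is an ANR by Lemma~\ref{lmm:anr}. It has the
homotopy type of a CW complex, so $G$ exists. If $W=Y$, take $G=s$. In the
remaining case put $O=Y\sm W$, and cover $O$ by open sets whose diameters are
smaller than their distances from $W$. Since $O$ is an ANR, (P2) gives a nerve
$(N,\kappa,\rho)$ of $O$ for this cover, together with a homotopy
$\id_O\simeq\rho\kappa$ limited by the cover.

For each simplex $e$ of $N$, choose a point $y_e\in W$ nearest to $\rho(e)$.
Below, limits in $e$ are taken as $e$ runs through an enumeration of the
simplices. Since $\rho$ is proper, $\diam(\rho(e)\cup\{y_e\})\to0$. We
construct a subcomplex $N'$ containing all but finitely many simplices, a map
$g:N'\to X$, and a homotopy $H$ from $\rho|_{N'}$ to $fg$, such that
\begin{equation}\label{eq:control}
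\diam\big(g(e)\cup\{s(y_e)\}\big)\to0,\qquad
\diam\big(H(e\times\II)\cup\{y_e\}\big)\to0.
\end{equation}

For a vertex $v$, put $g(v)=s(y_v)$, and let $H(v,-)$ be a path from $\rho(v)$
to $y_v$. As $Y$ is a Peano continuum, the diameters of these paths can be
made to tend to zero. Suppose that $g$ and $H$ satisfy \eqref{eq:control} on
the $(j-1)$-skeleton, where $1\le j\le n$, and let $e$ range over the
$j$-simplices. By the uniform continuity of $s$, we have
$\diam(g(\partial e)\cup\{s(y_e)\})\to0$. Since $X$ is compact and $LC^{n-1}$,
the map $g$ extends over all but finitely many $e$ so that the first condition
in \eqref{eq:control} holds. The maps $\rho|_e$, $H|_{\partial e\times\II}$
and $fg|_e$ now define a map
\[
o_e:\partial(e\times\II)\to Y,\qquad
\diam\big(\operatorname{Im}(o_e)\cup\{y_e\}\big)\to0 .
\]

If $j<n$, almost all $o_e$ extend over $e\times\II$ with diameters tending to
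zero, because $Y$ is compact and $LC^{n-1}$. If $j=n$, base $o_e$ at $(v,1)$
for a vertex $v$ of $e$. Its value there is $y_v$. By Lemma~\ref{lmm:lift},
for almost all $e$ the sphere $o_e$ is based homotopic to $fc_e$, where $c_e$
is a sphere based at $s(y_v)=g(v)$. The diameters of the $c_e$ and of these
homotopies can be made to tend to zero. Change $g|_e$, keeping it fixed on
$\partial e$, by attaching $c_e$ at $v$ with the orientation that cancels
$o_e$. The new maps $o_e$ extend over $e\times\II$ with diameters tending to
zero.

At each step we discard the finitely many exceptional simplices, together with
the finitely many simplices which have them as faces. After $n$ steps we
obtain $N'$, $g$ and $H$.

Since $f$ is a weak homotopy equivalence, the homotopy extension property and
\cite[Theorem 7.6.22]{Sp} extend $g$ to $N$ and give a homotopy
$\rho\simeq fg$ which has the same tracks as $H$ over $N'$. Only finitely many
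simplices are added, so \eqref{eq:control} remains true. Define
\[
G(p)=\left\{
\begin{array}{ll}
s(p)\quad &\mbox{if } p\in W,\\
g(\kappa(p))\quad &\mbox{if } p\in O.
\end{array}\right.
\]
On $O$ we have the homotopy $\id_O\simeq\rho\kappa\simeq fg\kappa$. Extend it
by the constant homotopy on $W$, where $fG=\id_W$.

It remains to check continuity at the points of $W$. Let $p_i\in O$ converge
to $y\in W$, and let $e_i$ be a simplex containing $\kappa(p_i)$. By the
choice of the cover, the sets $\rho(e_i)$ converge to $y$. Hence each simplex
occurs only finitely often among the $e_i$, and $y_{e_i}\to y$. By
\eqref{eq:control} and the choice of the cover, $G(p_i)\to s(y)$ and the
tracks of the $p_i$ converge to $y$. Thus $G$ and the homotopy are continuous,
and $fG\simeq\id_Y$.
\qed

\begin{rmk}
If $W(X)=X$ and $W(Y)=Y$, then $f$ is even a homeomorphism. Indeed,
Lemma~\ref{lmm:section} gives a continuous section $s$ of $f$. The same lemma,
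applied to the weak homotopy equivalence $s$, shows that $s$ is surjective.
This applies to the $n$-dimensional Menger compactum, $n\ge2$. Each of its
nonempty open subsets contains an embedded $n$-sphere, which is a retract of
the whole compactum and is therefore visible.
\end{rmk}

\begin{rmk}
The counterexamples of Theorem~\ref{thm:main1} are self-maps, and the
continuum $X_1$ has nontrivial $\pi_2$ (cf. \cite{EKR3}). We have not settled
the special case of Whitehead's theorem in which the target is a point and the
dimension is two. That is, we do not know whether every 2-dimensional Peano
continuum with trivial homotopy groups is contractible.
Corollary~\ref{cor:main2} shows that a positive answer cannot come from a
general Whitehead theorem in that dimension.
\end{rmk}

\end{document}
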